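\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Optimal Volume Computation for Three-Dimensional Unions of Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that computes the volume of the union of $n$
axis-parallel cubes of arbitrary sizes in $\R^3$ in $O(n\log n)$ time and $O(n)$
space. This is optimal for algebraic computation trees and settles the complexity
of this case of Klee's measure problem. The previous algorithms need
$O(n^{4/3}\log n)$ time (Agarwal, Kaplan, and Sharir, SoCG'07) and $O(n\log^4 n)$
time (Agarwal, SoCG'10). Our bound also holds for boxes of bounded aspect ratio,
and for the surface area and the Euler characteristic of the union. For inputs in
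general position we can moreover report the $K$ vertices and the edges of the union
in optimal $O(n\log n+K)$ time, whereas the algorithm of Agarwal and Steiger
(ICALP'21) needs $O(n\log^3 n+K)$ time.
\end{abstract}

\section{Introduction}
Klee's measure problem asks for the volume of the union of $n$ axis-parallel boxes.
In this paper we solve it in optimal time for three-dimensional cubes of arbitrary
sizes. A union of such cubes can have $\Theta(n^2)$ vertices~\cite{BSTY98}, so a
fast algorithm has to measure the union without constructing it.

The problem goes back to 1977, when Klee~\cite{K77} asked whether $n\log n$ steps
are needed for intervals on a line. Fredman and Weide~\cite{FW78} proved that they
are, and Bentley~\cite{B77} attained $O(n\log n)$ time for rectangles in the plane.
For general boxes in $\R^3$, Overmars and Yap~\cite{OY91} obtained
$O(n^{3/2}\log n)$ time and Chan~\cite{C13} obtained $O(n^{3/2})$. In 2007 Agarwal,
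Kaplan, and Sharir~\cite{AKS07} showed that cubes can be handled in
$O(n^{4/3}\log n)$ time. Three years later Agarwal~\cite{A10} reached
$O(n\log^4 n)$. To our knowledge this has remained the best bound, a factor
$\log^3 n$ away from the lower bound. The algorithms for $d$-dimensional cubes of
Bringmann~\cite{B12} and Chan~\cite{C13} have exponents $(d+2)/3$ and $(d+1)/3$ and
are slower for $d=3$. We close the gap with an algorithm that takes $O(n\log n)$
time and linear space. Table~\ref{tab:volume} summarizes these results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|}\hline
Source & Objects & Time\\ \hline
\cite{OY91} & boxes & $O(n^{3/2}\log n)$\\
\cite{C13} & boxes & $O(n^{3/2})$\\
\cite{AKS07} & cubes & $O(n^{4/3}\log n)$\\
\cite{A10} & cubes & $O(n\log^4 n)$\\
\cite{YS12} & 2-grounded boxes & $O(n\log^2 n)$\\
This paper & cubes, fat boxes, 2-grounded boxes & $O(n\log n)$\\ \hline
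\end{tabular}
\caption{\label{tab:volume}Volume of a union in three dimensions. A 2-grounded box
has the form $[0,a]\times[0,b]\times[c,d]$.}
\end{table}

The volume bound follows from a more general result, in which the union is measured
by a product of three arbitrary signed weight functions. Other choices of weights
give the surface area and the Euler characteristic, and remove a logarithmic factor
from the three-dimensional bound of Y{\i}ld{\i}z and Suri~\cite{YS12} for
2-grounded boxes.

We also consider the case when the union itself is wanted. Agarwal and
Steiger~\cite{AS21} construct a union of cubes or fat boxes in general position in
$O(n\log^3 n+K)$ time, where $K$ is the number of its vertices. We report all its
vertices and edges in $O(n\log n+K)$ time.

Both algorithms descend through a balanced subdivision of space. A cube that is
large for a cell and has no corner in it behaves there like a wedge. Separating
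such cubes from the others is a standard step~\cite{AKS07,A10}, and the plan of
simplifying them at every node of a recursion is due to Chan~\cite{C13}. In his
algorithm for orthants the wedges are absorbed into a symbolic integrand whose
number of terms grows with each simplification. The new ingredient here is a
simplification that does not grow. If only $k$ planes matter for the rest of the
computation, then all two-dimensional slices of the region outside the wedges fall
into $O(k)$ runs, each spanning a linear space of constant dimension. We keep a
constant number of slices from each run and change their weights. The result is an
instance of size $O(k)$ and of exactly the same kind, so the step can be repeated
on every level at linear cost.

All boxes and planes in this paper are axis-parallel. The \emph{size} of a box is
its longest side and the \emph{width} is its shortest side. A box is \emph{fat} if
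the ratio of the two is at most a fixed constant. Input boxes are closed. They are
in \emph{general position} if no two facets are coplanar. An $x$-facet is a facet
orthogonal to the $x$-axis. We make no attempt to keep constant factors small.

Section~\ref{sec:volume} contains the volume algorithm and
Section~\ref{sec:report} the reporting algorithm. We work on a real RAM with
comparisons and the four arithmetic operations. The Appendix shows that, for
integer inputs, the volume algorithm can be run on a word RAM.

\section{Preliminaries}
\label{sec:prelim}
A \emph{wedge of type $xy$} is a set $I\times J\times\R$, where each of $I$ and $J$
is a lower ray $(-\infty,t)$ or an upper ray $(t,\infty)$. Types $xz$ and $yz$ are
defined in the same way. We allow $t=\pm\infty$, so open halfspaces and $\R^3$ are
wedges; for these we fix one representation. Facets of wedges are closed. For a set
$\cW$ of wedges, $F(\cW)$ is the complement of their union, and its points are
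called \emph{free}.

Fix $x$ and consider the wedges $I\times J\times\R$ of $\cW$ with $x\in I$. Let
$L_{xy}(x)$ be the largest endpoint of a lower ray $J$ among them, or $-\infty$ if
there is none. Let $H_{xy}(x)$ be the smallest endpoint of an upper ray $J$, or
$\infty$ if there is none. We define such \emph{bound functions} for all ordered
pairs of axes. A point $(x,y,z)$ is free if and only if
\begin{equation}\label{eq:free}
L_{xy}(x)\le y\le H_{xy}(x),\qquad
L_{xz}(x)\le z\le H_{xz}(x),\qquad
L_{yz}(y)\le z\le H_{yz}(y).
\end{equation}
A bound function is the maximum or the minimum of a nondecreasing and a
nonincreasing function. It is therefore \emph{bitonic}: its domain splits into two
intervals on which it is monotone. If the facets are sorted, two scans evaluate it
on a sorted list of arguments in linear time.

The coordinates of a finite set $\Pi$ of planes divide each axis into points and
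open intervals, which we call \emph{positions}. A \emph{$\Pi$-box} is a product of
three positions. We represent positions by their ranks~\cite{GBT84}, and we
recompute the ranks as subproblems shrink, as in~\cite{ABR00,KN08}.

A \emph{grid} $\Gamma$ consists of a finite set of coordinates on each axis and a
weight $w(\cdot)$ for every coordinate. Its size is the total number of
coordinates. For $Q\subseteq\R^3$, we write $\Gamma(Q)$ for the sum of
$w(x)w(y)w(z)$ over the grid points $(x,y,z)\in Q$. Weights belong to a commutative
ring $R$ with unity in which, of any two elements, one divides the other. We assume
that a ring operation, and finding such a divisor together with a quotient, take
constant time. Outside the Appendix, $R=\R$.

The following lemma is a signed version of Carath\'eodory's theorem. Reweighting of
this kind is known as recombination in numerical integration, see
e.g.~\cite{LL12}.

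\begin{lemma}\label{lem:cara}
Let $d$ be a constant. Given vectors $\phi_1,\ldots,\phi_m\in R^d$ and weights
$w_1,\ldots,w_m\in R$, we can find in $O(m)$ time weights $w'_1,\ldots,w'_m$, at
most $d$ of them nonzero, with $\sum w'_i\phi_i=\sum w_i\phi_i$.
\end{lemma}
\begin{proof}
The cases $d=0$ and $m=0$ are trivial. Otherwise find a vector, say $\phi_1$, whose
first entry divides all first entries. For $i>1$ choose $c_i$ so that the first
entry of $\phi_i-c_i\phi_1$ is zero. Induction on $d$, applied to these vectors,
gives $w'_2,\ldots,w'_m$. Set $w'_1=w_1+\sum_{i>1}(w_i-w'_i)c_i$.
\end{proof}

We subdivide space with the balanced box-decomposition (BBD) tree of Arya et al.

\begin{lemma}[\cite{AMNSW98}]\label{lem:bbd}
For $m$ distinct points in $\R^3$ we can construct, in $O(m\log m)$ time and $O(m)$
space, a binary tree with $O(m)$ nodes and height $O(\log m)$ that has the
following properties.\\
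(i) Every node has a cell, which is an outer box minus an optional inner box
contained in it. The size of each of these boxes is at most three times its
width.\\
(ii) The distance between corresponding facets of the inner and the outer box is
zero or at least the width of the inner box.\\
(iii) The root cell is a cube that contains the points, and the cell of an internal
node is partitioned by the cells of its children.\\
(iv) The interior of a leaf cell contains at most one of the points.
\end{lemma}

We regard outer and inner boxes as products of intervals $[a,b)$, so that the
partitions are exact. The \emph{size} of a cell is the size of its outer box.

A cell without an inner box is its own only \emph{piece}. Otherwise its pieces are
the nonempty parts of the outer box that lie beyond one facet plane of the inner
box. Thus a cell is the union of at most six pieces, which are boxes and may
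overlap. A box contained in the cell is separated from the inner box on some axis,
so it lies in one piece. In particular, every piece of a child lies in a piece of
the parent.

\section{Optimal Three-Dimensional Volume Algorithm}
\label{sec:volume}
In this section we compute $\Gamma(U)$ in $O(n\log n)$ time, where $U$ is a union
of $n$ fat boxes and $\Gamma$ is a grid of size $O(n)$. First we build a BBD tree
in which every box can be ignored or replaced by a wedge in all but a constant
number of nodes per level. Then we show how to compress a grid together with a set
of wedges. Finally, we apply this compression in every node of the tree.

Let $n$ fat boxes in general position and a BBD tree be given. All boxes are
\emph{active} at the root. A box $C$ is active at another node $u$ if it is active
at the parent of $u$, it meets the closure of the cell of $u$, and at least one of
the following holds:
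\begin{itemize}
\item[(a)] the closure of the cell contains a corner of $C$;
\item[(b)] the size of the cell is at least the width of $C$.
\end{itemize}
Let $A_u$ be the set of boxes that are active at $u$. The proof of the next lemma
uses guard points in the spirit of~\cite{BDK03}.

\begin{lemma}\label{lem:tree}
In $O(n\log n)$ time and $O(n)$ space we can construct a BBD tree with $O(n)$ nodes
and height $O(\log n)$, such that the root cell contains all boxes, every box is
active at $O(1)$ nodes of each level, and $|A_v|=O(1)$ for every leaf $v$.
\end{lemma}
\begin{proof}
For a box $C$ of width $s$, take the cubic lattice with spacing $s/40$ through a
corner of $C$. The \emph{guards} of $C$ are the lattice points within $L_\infty$
distance $s/2$ of $C$. Since $C$ is fat, it has $O(1)$ guards. We apply
Lemma~\ref{lem:bbd} to the set of all corners and guards.

Suppose that a cell has size at least $s$ and that its closure contains a point
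$p\in C$. We claim that the interior of the cell contains two guards of $C$. All
sides of the outer box are at least $s/3$, so its closure contains a cube $Q\ni p$
with side $s/3$. If the inner box is absent or has size at most $s/6$, then $Q$
contains an open cube with side $s/12$ that avoids it. Otherwise the inner box has
width more than $s/18$, and by Lemma~\ref{lem:bbd}(ii) so has every piece. The
point $p$ lies in the closure of some piece. In both cases the cell contains an
open cube with side $s/18$, all of whose points are within distance $s/3$ of $p$.
Since $s/18>2\cdot s/40$, the claim follows.

The cells of one level are disjoint. A point lies in the closures of at most eight
of them, so $C$ is active by (a) at no more than $64$ nodes of the level. By the
claim, the number of nodes of the level where $C$ is active by (b) is at most the
number of its guards.

By the claim and Lemma~\ref{lem:bbd}(iv), no box is active at a leaf by (b). A leaf
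cell has at most one corner in its interior. Its boundary lies in at most $12$
planes, each of which contains corners of at most one box. Hence at most $13$ boxes
are active at a leaf.
\end{proof}

\begin{lemma}\label{lem:wedge}
Let $u$ be a child of $v$, let $B$ be a piece of $u$, and let
$C\in A_v\setminus A_u$ meet the closure of $B$. There is a wedge, bounded by facet
planes of $C$, that coincides inside $B$ with the interior of $C$ and has the same
facets as $C$ inside $B$.
\end{lemma}
\begin{proof}
The interior of $C$ is an intersection of six open halfspaces. Keep those whose
planes meet the closure of $B$; the others contain $B$. Since (b) fails, we keep at
most one halfspace per axis. If we kept three, their planes would meet at a corner
of $C$ in the closure of $B$. This is impossible because (a) fails.
\end{proof}

We associate a set of wedges $\cW(B)$ with every piece $B$ of every node. For the
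root it is empty. For a piece $B'$ of a child $u$ of $v$, we fix a piece
$B\supseteq B'$ of $v$. The set $\cW(B')$ consists of $\cW(B)$ and the \emph{new}
wedges that Lemma~\ref{lem:wedge} gives for $B'$. By induction, inside a piece $B$
of $v$ the wedges of $\cW(B)$ reproduce the interiors and facets of all boxes that
are not in $A_v$. These sets can be large, and we never store them.

Let $\Pi_v$ consist of the facet planes of the boxes in $A_v$ and of all outer and
inner boxes in the subtree of $v$. If $u$ is a child of $v$, then
$\Pi_u\subseteq\Pi_v$, and the new wedges of $u$ are bounded by planes of $\Pi_v$.
Let $k_v$ be $|A_v|$ plus the number of nodes in the subtree of $v$. Then
$|\Pi_v|=O(k_v)$, and Lemma~\ref{lem:tree} gives
\begin{equation}\label{eq:level}
\sum_{v\text{ on one level}}k_v=O(n),\qquad k_v=O(1)\ \text{ for every leaf }v.
\end{equation}
We sort the planes once and label each with its box or node. By filtering the lists
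of $v$, we obtain $A_u$, $\Pi_u$, and the new wedges, with sorted coordinates, in
$O(k_v)$ time.

The next lemma is the core of the algorithm. The size of its output does not depend
on $N$.

\begin{lemma}\label{lem:compress}
Let $\Gamma$ be a grid of size at most $N$, let $\cW$ be a set of at most $N$
wedges, and let $\Pi$ be a set of $k$ planes, $1\le k\le N$, all with sorted
coordinates. In $O(N)$ time we can construct a grid $\Gamma'$ of size $O(k)$ and a
set $\cW'\subseteq\cW$ of $O(k)$ wedges, such that
\[
\Gamma'(Q\cap F(\cW'))=\Gamma(Q\cap F(\cW))\qquad\text{for every $\Pi$-box }Q.
\]
\end{lemma}
\begin{proof}
We first reduce the number of $x$-coordinates to $O(k)$ and leave the other axes
and $\cW$ unchanged. Identify the coordinates on each axis with their indices
$1,2,\ldots$\,. By~\eqref{eq:free}, a grid point is free if and only if
\[
p^-(x)<y\le p^+(x),\qquad q^-(x)<z\le q^+(x),\qquad r^-(y)<z\le r^+(y).
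\]
Here $p^-(x)$ is the number of $y$-coordinates below $L_{xy}(x)$, $p^+(x)$ is the
number of those not above $H_{xy}(x)$, and so on. These six functions are bitonic,
and we tabulate them in $O(N)$ time. We discard every $x$ with $p^-(x)\ge p^+(x)$
or $q^-(x)\ge q^+(x)$, since it occurs in no free grid point.

An index is a \emph{breakpoint} if it is $0$ or the last index in a position of
$\Pi$. There are $O(k)$ breakpoints. Let $G_x(b,c)$ be the sum of $w(y)w(z)$ over
all $y\le b$ and $z\le c$ such that $(x,y,z)$ is free. By inclusion and exclusion,
it suffices to preserve the sums
\begin{equation}\label{eq:goal}
\sum_{x\in P}w(x)\,G_x(b,c)
\end{equation}
for all positions $P$ of the $x$-axis and all breakpoints $b$ and $c$ of the $y$-
and $z$-axes.

\medskip\noindent{\bf Slices.}
Let $D(i,j)$ be the sum of $w(y)w(z)$ over all $y\le i$ and $z\le j$ with
$r^-(y)<z\le r^+(y)$. Since $p^-(x)<p^+(x)$ and $q^-(x)<q^+(x)$,
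\begin{equation}\label{eq:slice}
G_x(b,c)=\sum_{\sigma,\tau\in\{+,-\}}\sigma\tau\,
D\bigl(\min(p^\sigma(x),b),\,\min(q^\tau(x),c)\bigr).
\end{equation}
With $Z(j)=\sum_{z\le j}w(z)$ we have
\[
D(i,j)=\sum_{y\le i,\ r^-(y)<r^+(y)}
w(y)\bigl(Z(\min(r^+(y),j))-Z(\min(r^-(y),j))\bigr).
\]
Split each of $r^+$ and $r^-$ into two monotone parts. Extend each part to a
monotone function $r$ on the whole axis by repeating its end values. Put
$\omega(y)=\pm w(y)$ if $y$ belongs to that part and $r^-(y)<r^+(y)$, and put
$\omega(y)=0$ otherwise. Then $D$ is a sum of four functions of the form
\[
M(i,j)=\sum_{y\le i}\omega(y)\,Z(\min(r(y),j)).
\]

Consider one of them. If $r$ is nondecreasing, let $s(j)$ be the number of indices
$y$ with $r(y)\le j$. Otherwise let $s(j)$ be the number of indices with $r(y)>j$.
In both cases these indices form a prefix, and $s$ is monotone. Define
\[
S(i)=\sum_{y\le i}\omega(y),\qquad
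V(i)=\sum_{y\le i}\omega(y)Z(r(y)),\qquad
E(j)=V(s(j))-S(s(j))Z(j).
\]
Splitting the sum for $M(i,j)$ at $s(j)$ gives its value:
\begin{equation}\label{eq:table}
\begin{array}{l|c|c}
 & i\le s(j) & i>s(j)\\ \hline
r\text{ nondecreasing} & V(i) & S(i)Z(j)+E(j)\\
\text{otherwise} & S(i)Z(j) & V(i)-E(j)
\end{array}
\end{equation}
We tabulate $s$, $S$, $V$, $Z$, and $E$ in $O(N)$ time. After that, any value of
$M$ takes constant time.

\medskip\noindent{\bf Runs.}
By~\eqref{eq:slice}, $G_x(b,c)$ is a signed sum of $16$ terms
\[
t=M\bigl(\min(p(x),b),\,\min(q(x),c)\bigr),
\]
one for each choice of $p\in\{p^-,p^+\}$, $q\in\{q^-,q^+\}$, and $M$. Let
$\phi(x)\in R^{81}$ consist of the entry $1$ and, for each of the $16$ choices, the
entries
\[
M(p(x),q(x)),\quad S(p(x)),\quad V(p(x)),\quad Z(q(x)),\quad E(q(x)).
\]
For each choice and all breakpoints $b$ and $c$, consider the tests
\begin{equation}\label{eq:tests}
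p(x)\le b,\qquad q(x)\le c,\qquad p(x)\le s(c),\qquad b\le s(q(x)).
\end{equation}
Each test involves only one breakpoint, so there are $O(k)$ tests. Each compares a
bitonic function of $x$ with a fixed number, so its outcome changes at most three
times as $x$ grows. Hence the $x$-coordinates split into $O(k)$ \emph{runs} of
consecutive coordinates on which all outcomes, and the position of $x$, are
constant. The outcomes for one of the four kinds of tests are determined by the
rank of $p(x)$, $q(x)$, or $s(q(x))$ in a fixed set of indices. These ranks can be
tabulated, so we find the runs in $O(N)$ time.

Fix a run and breakpoints $b$ and $c$. For every term $t$, one of the following
cases holds on the entire run.
\begin{itemize}
\item $p(x)\le b$ and $q(x)\le c$. Then $t=M(p(x),q(x))$ is an entry of $\phi(x)$.
\item $p(x)\le b$ and $q(x)>c$. Then $t=M(p(x),c)$. The third test fixes the column
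of~\eqref{eq:table}, so $t$ is a fixed linear combination of $1$, $S(p(x))$, and
$V(p(x))$.
\item $p(x)>b$ and $q(x)\le c$. Then $t=M(b,q(x))$. The fourth test fixes the
column, so $t$ is a fixed linear combination of $1$, $Z(q(x))$, and $E(q(x))$.
\item $p(x)>b$ and $q(x)>c$. Then $t=M(b,c)$ is constant.
\end{itemize}
Thus there is a vector $\lambda$, depending only on the run and on $b$ and $c$,
such that $G_x(b,c)=\lambda\cdot\phi(x)$ for all $x$ in the run. We do not need to
compute it.

\medskip\noindent{\bf Reweighting.}
In every run we apply Lemma~\ref{lem:cara} to the vectors $\phi(x)$ and the weights
$w(x)$, and we discard the coordinates whose new weight is zero. This preserves
$\sum w(x)\phi(x)$ on every run. Therefore it preserves all sums~\eqref{eq:goal}.
At most $81$ coordinates per run remain.

We repeat the whole procedure for the $y$-axis and then for the $z$-axis, each time
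with the current grid. The result is a grid $\Gamma'$ of size $O(k)$.

It remains to prune $\cW$. Group the wedges by their type, the directions of their
two rays, and the set of coordinates of $\Gamma'$ in their first ray. There are
$O(k)$ groups. In each group, the wedge with the largest second ray contains every
point of $\Gamma'$ that the others contain. We keep only this wedge.
\end{proof}

\begin{theorem}\label{thm:grid}
Let $U$ be the union of $n$ fat boxes in $\R^3$, and let $\Gamma$ be a grid of size
$O(n)$. Then $\Gamma(U)$ can be computed deterministically in $O(n\log n)$ time and
$O(n)$ space.
\end{theorem}
\begin{proof}
Let $\delta$ be the smallest positive difference between two facet or grid
coordinates on the same axis. Move all facets of the $i$-th box outwards by
$i\delta/(4n)$. The boxes stay fat and are now in general position. The interior of
each contains exactly the grid points of the original closed box. We build the tree
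of Lemma~\ref{lem:tree} for the new boxes.

For every piece $B$ of every node $v$ we compute a grid $\Gamma_B$ and a set of
wedges $\cW_B$, both of size $O(k_v)$, such that
\begin{equation}\label{eq:inv}
\Gamma_B(Q\cap F(\cW_B))=\Gamma(Q\cap F(\cW(B)))
\qquad\text{for every $\Pi_v$-box }Q.
\end{equation}
At the root we take $\Gamma$ and the empty set. Let $B'$ be a piece of a child $u$
of $v$, and let $B$ be the piece of $v$ fixed for it. We add the new wedges of $B'$
to a copy of $\cW_B$. Every $\Pi_v$-box lies in a new wedge or avoids all of them.
Thus adding the new wedges on both sides of~\eqref{eq:inv} either makes both sides
zero or changes neither. A $\Pi_u$-box is a disjoint union of $\Pi_v$-boxes, so the
resulting identity holds for $\Pi_u$-boxes too. Lemma~\ref{lem:compress} with
$\Pi=\Pi_u$ now gives $\Gamma_{B'}$ and $\cW_{B'}$ in $O(k_v)$ time.

The cell of a leaf $v$ is a disjoint union of $O(1)$ $\Pi_v$-boxes. Each such box
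$Q$ lies in a piece $B$. If $Q$ lies in the interior of an active box, it has no
uncovered grid points. Otherwise it avoids the interiors of all active boxes, and
the weight of its uncovered grid points is given by~\eqref{eq:inv}. We evaluate the
left side directly in constant time. The leaf cells partition the root cell. Hence
$\Gamma(U)$ is the weight of the root cell minus the sum of these values.

By~\eqref{eq:level}, each of the $O(\log n)$ levels takes $O(n)$ time. We process
the tree level by level and keep the data of only two levels, which takes $O(n)$
space.
\end{proof}

\begin{corollary}\label{cor:volume}
The volume of the union of $n$ cubes, or $n$ fat boxes, in $\R^3$ can be computed
in $O(n\log n)$ time and $O(n)$ space. The time is optimal for algebraic
computation trees.
\end{corollary}
\begin{proof}
On each axis, put one grid coordinate into every gap between consecutive facet
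coordinates, and let its weight be the length of the gap. Then $\Gamma(U)$ is the
volume.

The lower bound is standard. The union of the cubes $[t_i,t_i+1]\times[0,1]^2$ has
volume $n$ exactly when $|t_i-t_j|\ge1$ for all $i\ne j$. This set of inputs has
$n!$ connected components, so Ben-Or's theorem~\cite{BO83} gives depth
$\Omega(n\log n)$.
\end{proof}

Signed weights give all intrinsic volumes $V_0,\ldots,V_3$ of $U$, extended
additively to finite unions of boxes. Here $V_0$ is the Euler characteristic and
$2V_2$ is the surface area.

\begin{corollary}
The intrinsic volumes of the union of $n$ fat boxes in $\R^3$ can be computed in
$O(n\log n)$ time and $O(n)$ space.
\end{corollary}
\begin{proof}
Fix a number $t$. Give weight $1$ to every facet coordinate, and weight $\ell t-1$
to the midpoint of every gap of length $\ell$. A nonempty intersection $Q$ of input
boxes, with sides $a_1,a_2,a_3\ge0$, has weight
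$\prod_i(1+a_it)=\sum_jV_j(Q)t^j$. By inclusion and exclusion,
$\Gamma(U)=\sum_jV_j(U)t^j$. We evaluate this polynomial at four values of $t$ and
interpolate.
\end{proof}

\begin{corollary}
The volume of the union of $n$ boxes $[0,a_i]\times[0,b_i]\times[c_i,d_i]$ can be
computed in $O(n\log n)$ time and $O(n)$ space.
\end{corollary}
\begin{proof}
Discard the boxes of volume zero and form the grid of Corollary~\ref{cor:volume}.
Keeping the weights and the order on each axis, move all positive $x$- and
$y$-coordinates of the boxes and the grid into $(0,1)$, and move all
$z$-coordinates to integers. Every box now has height at least $1$. Extend it to a
cube in the negative $x$- and $y$-directions. This adds no grid points, so
Theorem~\ref{thm:grid} gives the original volume.
\end{proof}

Repeated use of Lemma~\ref{lem:cara} can produce rational weights with many digits.
The next theorem, proved in the Appendix, shows that the running time does not rely
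on unit-cost operations with such numbers.

\begin{theorem}\label{thm:word}
The exact volume of the union of $n$ fat boxes with integer coordinates in
$[1,\Delta]$ can be computed deterministically in $O(n\log n+\log\log\Delta)$ time
and $O(n)$ words of space on a word RAM with words of $\Omega(\log(n\Delta))$ bits.
\end{theorem}

\section{Three-Dimensional Vertex Reporting}
\label{sec:report}
The same tree can be used to report the vertices of the union if we replace the
grids by a different summary of the wedges. In this section boxes and wedges are in
general position. A \emph{vertex} of a set of boxes or wedges is a point that lies
on an $x$-facet, a $y$-facet, and a $z$-facet, but in the interior of no member of
the set. For boxes these are the vertices of the boundary of the union.

Let $\cW$ be a set of wedges. Consider a line in which an $x$-facet and a $y$-facet
meet, where both facets belong to wedges of type $xy$, possibly to the same wedge.
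By~\eqref{eq:free} its free part has the form $\{x\}\times\{y\}\times[l,h]$ with
\begin{equation}\label{eq:ridge}
l=\max(L_{xz}(x),L_{yz}(y)),\qquad h=\min(H_{xz}(x),H_{yz}(y)),
\end{equation}
unless it is empty. If it is not empty, we call it a \emph{ridge} defined by the
two facets. Ridges parallel to the other axes are defined symmetrically. A vertex
is \emph{cyclic} if its three defining facets belong to wedges of three different
types. We treat a cyclic vertex as a $z$-parallel segment of length zero. Ridges
and cyclic vertices together are the \emph{segments} of $\cW$.

The \emph{signature} of a segment with respect to $\Pi$ consists of its direction
and the positions of the four numbers that describe it. The values $\pm\infty$ have
positions of their own.

\begin{lemma}\label{lem:segments}
(i) The vertices of $\cW$ are exactly the finite endpoints of its segments.\\
(ii) Let $t$ be the coordinate of a defining facet of a segment. If the segment is
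a ridge, its other defining facet belongs to the same wedge or has coordinate
$T(t)$ for a bound function $T$. If it is a cyclic vertex, its other coordinates
are $T(t)$ and $T'(T(t))$ for bound functions $T$ and $T'$.\\
(iii) With respect to $k\ge1$ planes, the segments have $O(k)$ different
signatures.
\end{lemma}
\begin{proof}
(i) A finite endpoint of a $z$-parallel ridge is free and lies on a $z$-facet, so
it is a vertex. Conversely, take a vertex that is not cyclic. Two of its facets
belong to wedges of the same type, say $xy$, so it lies on a $z$-parallel ridge.
Its $z$-facet belongs to a wedge $W$ of another type. By general position the
vertex is on no other facet of $W$. Hence the line of the ridge enters $W$ at the
vertex, and the ridge ends there.

(ii) Suppose that a free point $(x,y,z)$ lies on the $y$-facet of a wedge of type
$xy$, but not on an $x$-facet of that wedge. Then $y$ equals $L_{xy}(x)$ or
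$H_{xy}(x)$. The same holds for every ordered pair of axes. By general position,
this applies to both facets of a ridge defined by two different wedges. It also
applies to all three facets of a cyclic vertex, so that each coordinate is given by
a bound function of the previous one in some cyclic order.

(iii) Divide the $z$-parallel ridges into four classes by the ray directions of the
wedge that supplies the $x$-facet. Suppose that both rays are upper rays; the other
classes are symmetric. If two ridges of the class had $x<x'$ and $y<y'$, the second
would lie in that wedge of the first. So the class can be ordered with $x$
nondecreasing and $y$ nonincreasing. In this order the positions of $x$, of $y$,
and of the four bitonic functions in~\eqref{eq:ridge} change $O(k)$ times. These
positions determine the signature.

By (ii), the cyclic vertices fall into $O(1)$ classes, in each of which the other
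two coordinates are $T(x)$ and $T'(T(x))$ for fixed $T$ and $T'$. These functions
have at most four monotone parts. Hence their positions change $O(k)$ times as $x$
grows.
\end{proof}

The \emph{summary} of $\cW$ for $\Pi$ has two components. The first stores the
values $T(t)$ and, when $T(t)$ is finite, $T'(T(t))$ for every coordinate $t$ of
$\Pi$ and all applicable bound functions $T$ and $T'$. With each value we keep its
position and the wedge that attains it, if any.

The second component stores one \emph{group} for every signature that occurs. A
group of $z$-parallel segments consists of the signature and three lists: the pairs
$(x,y)$ of its segments, their lower endpoints, and their upper endpoints. Lists
are binary trees with items in the leaves. They are never modified, so they can be
shared, and two lists are concatenated by creating one node. An item of an endpoint
list is a record $(\Lambda,c)$, where $\Lambda$ points to a nonempty list of pairs.
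It stands for all points $(x,y,c)$ with $(x,y)\in\Lambda$. Thus we can output an
endpoint list in constant time per point. By Lemma~\ref{lem:segments}(iii), a
summary occupies $O(|\Pi|)$ words apart from the lists.

\begin{lemma}\label{lem:update}
Suppose that we are given the summary of $\cW$ for a sorted set $\Pi$ of $k$
planes, a set $\cW^*$ of $O(k)$ further wedges bounded by planes of $\Pi$, and a
subset $\Pi'\subseteq\Pi$. We can construct the summary of $\cW\cup\cW^*$ for
$\Pi'$ in $O(k)$ time, without destroying the old summary.
\end{lemma}
\begin{proof}
The bound functions of $\cW^*$ depend only on the position of their argument, and
their finite values are coordinates of $\Pi$. We tabulate them in $O(k)$ time.

\medskip\noindent{\bf Bound Functions.}
A bound function of $\cW\cup\cW^*$ is the maximum or minimum of those of $\cW$ and
$\cW^*$. So we can evaluate it at any coordinate $t$ of $\Pi$. A finite result is
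either the old value $T(t)$ or a coordinate of $\Pi$. In both cases the old bound
functions at this result are stored, and its position is known. This gives the
first component of the new summary for $\Pi$.

\medskip\noindent{\bf Old Segments.}
The segments of $\cW\cup\cW^*$ whose defining facets all come from $\cW$ are the
nonempty intersections of the segments of $\cW$ with $F(\cW^*)$. Consider a group
of $z$-parallel segments. The wedges of $\cW^*$ either cover all their lines, or
leave the same nonempty $z$-interval $[c,c']$ on each line. Since $c$ and $c'$ are
infinite or coordinates of $\Pi$, the signature determines how they compare with
$l$ and $h$.

We delete the group if the lines are covered, if $c>h$, or if $c'<l$. Otherwise all
its segments survive; let $\Lambda$ be its list of pairs. If $c>l$, we replace the
list of lower endpoints by the single record $(\Lambda,c)$. If $c'<h$, we replace
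the list of upper endpoints by $(\Lambda,c')$. We adjust the signature accordingly.
This takes constant time per group.

\medskip\noindent{\bf New Segments.}
Every other segment has a defining facet from $\cW^*$. For each such facet,
Lemma~\ref{lem:segments}(ii) gives $O(1)$ candidates, whose coordinates belong to
$\Pi$ or to the updated first component. The stored wedges tell us whether a
candidate lies on facets of the required types. The new bound functions are known
at both coordinates of a candidate line, and at the coordinates $t$ and $T(t)$ of a
candidate point. By~\eqref{eq:free}, with the axes suitably permuted, this is
enough to compute its free part and its signature in constant time. Each segment
found becomes a group of its own. If it has several defining facets from $\cW^*$,
we insert it only for the first of them.

\medskip\noindent{\bf Merging.}
We translate positions for $\Pi$ into positions for $\Pi'$ with a table, and we
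drop the values stored for $\Pi\setminus\Pi'$. Then we radix sort the $O(k)$ groups
by their new signatures and concatenate the lists of groups with equal signatures.
\end{proof}

\begin{theorem}\label{thm:report}
The vertices and edges of the union of $n$ fat boxes in general position in $\R^3$
can be reported deterministically in $O(n\log n+K)$ time and space, where $K$ is
the number of vertices.
\end{theorem}
\begin{proof}
Build the tree of Lemma~\ref{lem:tree}. Going down from the root, we use
Lemma~\ref{lem:update} to compute the summary of $\cW(B)$ for $\Pi_v$, for every
piece $B$ of every node $v$. Each box contributes at most one wedge to $\cW(B)$, so
these wedges are in general position. By~\eqref{eq:level} the time is $O(n\log n)$.

At a leaf $v$, we examine each $\Pi_v$-box $Q$ in the cell that is not in the
interior of an active box. Choose a piece $B\supseteq Q$. If $Q$ is a corner of an
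active box, it is a vertex exactly when it lies in $F(\cW(B))$. We test this with
the first component of the summary.

Otherwise every active box that meets $Q$ has one or two facets that contain $Q$,
and their halfspaces form a wedge. We add these wedges by Lemma~\ref{lem:update}.
On $Q$, the enlarged set of wedges has the same facets and free points as the input
boxes, and hence the same vertices. By Lemma~\ref{lem:segments}(i), it suffices to
output the endpoint lists whose signatures place them in $Q$. A leaf takes constant
time plus constant time per point, and no vertex is output more than twice.

We label each vertex with the ranks of its three facets and remove duplicates by
radix sort. Near a vertex the union is an octant, a union of a wedge and a
halfspace, or a union of three halfspaces. In each case the vertex has exactly one
edge parallel to each axis. So on every axis-parallel line the edges join the first
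vertex to the second, the third to the fourth, and so on. Three more radix sorts
find all edges in $O(n+K)$ time.
\end{proof}

The term $n\log n$ is needed even when $K=O(n)$. For distinct
$t_1,\ldots,t_n\in(0,1)$, the union of the cubes $[t_i,t_i+1]^3$ has $O(n)$
vertices. For $i\ne j$, the point $(t_i+1,t_j,t_j)$ is one of them exactly when
$t_j$ is the successor of $t_i$. Hence reporting the vertices with their facets
sorts the numbers $t_i$.

\section*{Appendix. Proof of Theorem~\ref{thm:word}}

\begin{lemma}\label{lem:ring}
Suppose that $m$-bit integers fit into $O(1)$ words. The ring of integers modulo
$2^m$ has a representation that meets the assumptions on $R$ in
Section~\ref{sec:prelim}. An element can be converted into an ordinary residue in
$O(\log m)$ time.
\end{lemma}
\begin{proof}
We represent an element as a fraction $a/b$ of two residues, where $b$ is odd and
hence invertible. Ring operations on fractions take constant time.

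Every element divides zero, with quotient zero. For nonzero $a/b$ and $a'/b'$, let
$g$ and $g'$ be the largest powers of two that divide $a$ and $a'$. We get $g$ as
the bitwise conjunction of $a$ and $-a$. If $g\le g'$, then $a/b$ divides $a'/b'$,
and a quotient has numerator $(a'/g)b$ and odd denominator $(a/g)b'$. The case
$g>g'$ is symmetric.

To convert $a/b$, start with $u=1$ and repeat $u\leftarrow u(2-bu)$. The number
$1-bu$ is even at the start and is squared in every step. After $O(\log m)$ steps
$u$ is the inverse of $b$.
\end{proof}

We use the grid of Corollary~\ref{cor:volume}, with the coordinate $t+1/2$ in the
gap that starts at $t$. In the proof of Theorem~\ref{thm:grid} we then have
$\delta=1/2$. After all coordinates are multiplied by $320n$, the grid coordinates,
the corners of the enlarged boxes, and the guards are integers with
$O(\log(n\Delta))$ bits. The weights are not scaled.

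We build the BBD tree with the midpoint rule of~\cite{AMNSW98}, which has the
bounds of Lemma~\ref{lem:bbd} and uses standard word operations. All its boxes
arise by repeatedly halving a bounding cube until distinct integer points are
separated. Therefore their coordinates also have $O(\log(n\Delta))$ bits.

The rest of the algorithm only compares coordinates and side lengths, and computes
with indices and weights. We take the weights modulo $2^m$, where
$m=3\lceil\log_2\Delta\rceil+1$, and represent them as in Lemma~\ref{lem:ring}.
Theorem~\ref{thm:grid} gives the volume modulo $2^m$ in $O(n\log n)$ time, and the
final conversion takes $O(\log\log\Delta)$ time. The volume is a nonnegative
integer smaller than $2^m$, so it equals this residue. \qed

\end{document}
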